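# Eulerian poro-elastodynamics with damage: global weak solutions without stress diffusion, hyperviscosity or convexity in the strain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roubíček and Tomassetti proved existence of weak solutions for an Eulerian model of damageable poroelastic rock. Their proof needs an artificial stress diffusion and a stored energy that is uniformly convex in the strain. We prove global existence for large finite-energy data in two and three dimensions with neither assumption, and with plain Newtonian viscosity. The theorem also covers the objective Zaremba–Jaumann rate. Our solutions satisfy the energy inequality, and they satisfy the flow rule pointwise. We assume that the stored energy has a Lipschitz gradient, and we add to it a barrier against total compression. The barrier may vanish up to any prescribed compression ratio.

## 1. The problem and previous results

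Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with boundary $\Gamma$ and normal $\mathbf n$. Put $Q=(0,T)\times\Omega$, and write $L^aX$ for $L^a(0,T;X(\Omega))$. Let $\mathbb S$ be the space of symmetric matrices. Let $\mathbb V$ be $\mathbb S$, its trace-free subspace, or $\{0\}$.

The unknowns are the velocity $v$, the elastic strain $E\in\mathbb S$, the inelastic strain $\Pi\in\mathbb V$, internal variables $\alpha\in\mathbb R^\ell$ (damage, porosity), and the water content $\chi$. Given a stored energy $\varphi(E,\alpha,\chi)$, put
$$G=E+\Pi,\qquad z=(\Pi,\alpha),\qquad \psi(G,z,\chi)=\varphi(G-\Pi,\alpha,\chi),\qquad \rho=e^{-\operatorname{tr}G}.$$
The constants $k_v,k_p,k_a,k_b$ are positive, and the constant inertial density is normalized to 1. Norms, gradients and subdifferentials in $z$ refer to the scalar product $z\cdot z'=k_p\Pi:\Pi'+k_a\alpha\cdot\alpha'$.

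Fix $j=0$ (convective rate) or $j=1$ (Zaremba–Jaumann rate). Define
$$W(L)=\tfrac j2(L-L^\top),\quad W=W(\nabla v),\quad [W,G]=WG-GW,\quad [W,z]=([W,\Pi],0).$$
Write $D_t=\partial_t+v\cdot\nabla$, $e(v)=\operatorname{sym}\nabla v$ and $\mathcal N(v)=(v\cdot\nabla)v+\frac12(\operatorname{div}v)v$. The system is
$$\partial_tv+\mathcal N(v)=\operatorname{div}(k_ve(v)+\mathsf T)+f,\qquad \mathsf T=S-p\mathbb I+K+Z,\tag{1a}$$
$$D_tG=e(v)+[W,G],\tag{1b}$$
$$\xi:=\Delta z-\psi_z\in\partial\zeta(\alpha,\chi;r),\qquad r:=D_tz-[W,z],\tag{1c}$$
$$D_t\chi=\operatorname{div}(\mathbb M(\alpha,\chi)\nabla\mu),\qquad \mu:=\psi_\chi .\tag{1d}$$
Here $\partial\zeta$ is the subdifferential in $r$, and
$$\begin{gathered}S=\psi_G,\qquad p=P(\rho)-\psi,\qquad P(\rho)=\rho H'(\rho)-H(\rho),\\ K_{ik}=\tfrac12|\nabla z|^2\delta_{ik}-\partial_iz\cdot\partial_kz,\qquad Z=jk_p\big(\Pi\,\Delta\Pi-(\Delta\Pi)\Pi\big).\end{gathered}\tag{2}$$
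The function $H$ is the compression barrier. The tensor $Z$ is skew, and $Z:L=-\Delta z\cdot[W(L),z]$ for every matrix $L$. The boundary conditions are
$$v\cdot\mathbf n=0,\quad ((k_ve(v)+\mathsf T)\mathbf n)_{\tan}+k_bv=g_{\tan},\quad \partial_{\mathbf n}z=0,\quad \mathbb M\nabla\mu\cdot\mathbf n=h.\tag{3}$$

For $j=0$, $\mathbb V=\mathbb S$ and $H=0$, this is system (2.1) of Roubíček and Tomassetti [RT] with stress diffusion coefficient $k_e=0$. Our structural stress $\psi\mathbb I+K$ has the opposite sign to the one printed in [RT, (2.3)]. Our sign is the one that gives their energy balance; see Section 5.

To my knowledge, the best previous large-data results are the following.

* [RT, Theorem 1] gives weak solutions for $j=0$ when a term $k_e\Delta S$, $k_e>0$, is added to (1b). The energy must be uniformly convex in $(E,\chi)$. Remarks 2, 3 and 8 of [RT] point out the non-objective rate, the diffusion and the convexity as shortcomings.
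* Roubíček [R] treats related Eulerian solids with objective rates and no stress diffusion. He needs a hyperstress $|\nabla^2v|^{m-2}\nabla^2v$ with $m>3$.
* Eiter [E] treats a related visco-elasto-plastic model with the inertia of (1a) and no gradient terms. He obtains weak solutions with stress diffusion and a quadratic energy. Without diffusion he obtains only energy-variational solutions. The incompressible theory [EHM, EHL] has the same dichotomy, and the vanishing-diffusion limit in [BCMR] retains a defect in the Jaumann term.
* Without such regularizations, weak solutions are known for incompressible corotational and Giesekus fluids ([LM]; [BLW] and its references), and for a compressible fluid with a scalar extra stress [LP]. They are also known for nonconvex Kelvin–Voigt solids in Lagrangian form with linear viscosity [FD, KLST], where there is no transport.

## 2. The result

We make the following assumptions. Throughout, $c,C$ denote positive constants.

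**(A1)** $\varphi\ge0$ is $C^1$ with globally Lipschitz gradient, and $|E|^2+\chi^2\le C(1+\varphi+|\alpha|^2)$. Moreover, $\varphi_\chi\in C^1$ and $\varphi_{\chi\chi}\ge c$.

**(A2)** $\zeta$ is continuous, convex in $r$, and $c|r|^2\le\zeta\le C(1+|r|^2)$. The mobility $\mathbb M$ is continuous, bounded and uniformly positive definite.

**(A3)** $H\in C^2(0,\infty)$, $H\ge0$, $P\ge0$, $\rho^2+P\le C(1+H)$ and $|\rho P'|\le C(1+P)$.

**(A4)** $v_0,G_0,\chi_0\in L^2$, $z_0\in H^1$ and $H(\rho_0)\in L^1$, where $\rho_0=e^{-\operatorname{tr}G_0}$. Also $f\in L^1L^2$, $g\in L^2((0,T)\times\Gamma)$ and $h\in L^2(0,T;L^{4/3}(\Gamma))$.

**(A5)** *Only if $j=1$:* $\varphi$ is isotropic in $E$, and all $\xi_i\in\partial\zeta(\alpha,\chi_i;r_i)$ satisfy
$$(\xi_1-\xi_2)\cdot(r_1-r_2)\ge c|r_1-r_2|^2-C(1+|r_2|^2)|\chi_1-\chi_2|^2 .$$

For example, (A3) holds for $H=a(\rho-\rho_*)_+^\gamma$ with any $a>0$, $\rho_*\ge0$ and $\gamma>2$. Up to an irrelevant additive constant, (A1) holds for
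$$\varphi=a_0|E|^2+a_1(\operatorname{tr}E)^2+a_2(\chi-a_3\operatorname{tr}E)^2+\frac{g_1(\alpha)|E|^2-g_2(\alpha)|E|\operatorname{tr}E}{1+\epsilon|E|^2}+g_3(\alpha),$$
where $a_i,\epsilon>0$ and $g_i\in C_b^2$ are arbitrary. This combines Biot's energy with the nonconvex Lyakhovsky–Myasnikov damage term, saturated as in [RT, Remark 4]. The inequality in (A5) holds for a positive quadratic viscous potential plus yield terms, with bounded coefficients that are Lipschitz in $\chi$.

For $a\in L^2(Q)$ and $b\in L^1(Q)$, the statement "$D_ta=b$, $a(0)=a_0$" means
$$\int_Q\big(a\,\partial_t\theta+a\operatorname{div}(\theta v)+b\theta\big)+\int_\Omega a_0\theta(0)=0\qquad\forall\theta\in C_c^\infty([0,T)\times\mathbb R^d).\tag{4}$$
Equation (1d) is understood in the same way, with $\int_Qb\theta$ replaced by $-\int_Q\mathbb M\nabla\mu\cdot\nabla\theta+\int_0^T\!\int_\Gamma h\theta$. The symbol $\Delta z$ denotes the Neumann Laplacian.

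Let $V=\{w\in H^4(\Omega)^d:w\cdot\mathbf n=0\}$, and let $\overline V$ be its closure in $H^1$. For smooth $\Gamma$, $\overline V$ consists of all tangential $H^1$ fields.

**Theorem.** *Assume (A1)–(A5). Then there exists $(v,G,z,\chi)$ with $v\in L^2(0,T;\overline V)$ and*
$$\begin{gathered}v,\mu\in L^\infty L^2\cap L^2H^1,\qquad G,\chi\in L^\infty L^2,\qquad H(\rho)\in L^\infty L^1,\\ z\in L^\infty H^1,\qquad r,\xi,\Delta z\in L^2(Q),\end{gathered}\tag{5}$$
*with the following properties.*

1. *Equations (1b) and (1d) hold weakly with initial values $G_0,\chi_0$. The flow rule (1c) holds a.e. in $Q$, and $z(0)=z_0$.*
2. *For all $w\in H^1(0,T;V)$ with $w(T)=0$,*
$$\int_Q\Big((\mathcal N(v)-f)\cdot w-v\cdot\partial_tw+(k_ve(v)+\mathsf T):\nabla w\Big)+\int_0^T\!\!\int_\Gamma(k_bv-g)\cdot w=\int_\Omega v_0\cdot w(0).\tag{6}$$
3. *Put $\mathcal E=\int_\Omega\big(\frac12|v|^2+\psi+H(\rho)+\frac12|\nabla z|^2\big)$, and let $\mathcal E_0$ be its value on the initial data. For a.e. $t$ we have $\int_\Omega\rho(t)=\int_\Omega\rho_0$ and*
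$$\begin{aligned}\mathcal E(t)+\int_0^t\!\!\int_\Omega\big(k_v|e(v)|^2+\xi\cdot r+\mathbb M\nabla\mu\cdot\nabla\mu\big)+\int_0^t\!\!\int_\Gamma k_b|v|^2&\\ \le\mathcal E_0+\int_0^t\!\!\int_\Omega f\cdot v+\int_0^t\!\!\int_\Gamma(g\cdot v+h\mu).&\end{aligned}\tag{7}$$

**What is new.** The equations hold without defect measures, stress diffusion or higher-order viscosity. No convexity in $E$ or $\alpha$ is assumed, $\zeta$ need not be differentiable, and the objective rate is allowed.

**What it costs.** The hypotheses on the energy do not contain those of [RT], which allow some superquadratic growth and have no barrier. The case $H\equiv0$ is not settled here. However, the barrier is a mild modification in two senses.

* If $\Pi$ is trace-free, it is simply the term $H(e^{-\operatorname{tr}E})$ of the stored energy.
* Suppose $\rho_0\in L^\gamma$ for some $\gamma>2$, and take $H=(\rho-\rho_*)_+^\gamma$. At a.e. time, $P(\rho)$ vanishes outside a set of measure at most $\|\rho_0\|_{L^1}/\rho_*$. Since $\rho_*$ is arbitrary, the undiffused system of [RT] is solved up to a pressure supported on an arbitrarily small set.

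**Method.** We follow the mass-weighted Young measure of the strain along particle paths. A Lyapunov function, quadratic near the expected strain and equal to the energy far from it, shows that this measure stays a Dirac mass.

Propagation of compactness goes back to [L, FD, LM], and the splitting in Lemma 2 is inspired by [LM]. For kinetic equations for such Young measures, see [Tz]. The test functions of Section 7 are those of compressible fluid theory [L, F], and our variance bound is an analogue of Feireisl's oscillation defect estimate. Here the pressure $p$ has no sign, so these estimates need modification.

## 3. Preliminaries

### 3.1. A priori bounds

By (A1), $|\nabla\psi|^2\le C\psi$. By (A2), $\xi\cdot r\ge c|r|^2-C$ and $|\xi|\le C(1+|r|)$. Hence (7), together with the Korn, trace and Gronwall inequalities, bounds $\mathcal E$ and the $L^2(Q)$ norms of $\nabla v,\nabla\mu,r,\xi$.

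The identity $\frac d{dt}\int_\Omega z=\int_\Omega(r+[W,z]-v\cdot\nabla z)$, with the Poincaré and Gronwall inequalities, bounds the mean of $z$. Thus (7) bounds all norms in (5) in terms of the data.

These bounds also control
$$\mu\in L^{10/3}(Q),\quad \partial_tz,Z\in L^2L^{3/2},\quad z\in L^2H^2_{\rm loc},\quad K\in L^{5/3}_{\rm loc}(Q)\cap L^s(Q)\tag{8}$$
for some $s\in(1,6/5]$. For the last bound we use $\|z\|_{W^{1,m}}\le C\|z-\Delta z\|_{L^2}$, valid for some $m>2$ on a Lipschitz domain [Gr], and interpolate with $L^\infty H^1$.

### 3.2. Eliminating the water content

The equation $\mu=\psi_\chi$ has a unique solution $\chi=\hat\chi(G,z,\mu)$. This function is $C^1$, globally Lipschitz and strictly increasing in $\mu$. Define
$$U(G,z)=\psi(G,z,\hat\chi(G,z,0)),\qquad R=\psi(G,z,\hat\chi(G,z,\mu))-U,\qquad q=P(\rho)-U .$$
Then $U\ge0$, $|\nabla U|^2\le CU$ and $|E|^2\le C(1+U+|\alpha|^2)$.

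The derivative $R_G$ is the difference of the values of $\psi_G$ at $\hat\chi(G,z,\mu)$ and $\hat\chi(G,z,0)$, plus $\mu\hat\chi_G$. Consequently
$$p=q-R,\qquad 0\le R\le C\mu^2,\qquad |R_G|\le C|\mu|.\tag{9}$$

Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ equal to 1 on $[0,1]$ and to 0 on $[4,\infty)$. Put $\tau_k(y)=ky/(k+y)$ for $y\ge0$. Then $0\le\tau_k'\le1$ and $y\tau_k'(y)\le\tau_k(y)\le k$. As $k\to\infty$, $\tau_k(y)\uparrow y$ and $\tau_k'\to1$.

### 3.3. Transport

Let $v\in L^2H^1$ be tangential, and extend it to $L^2(0,T;H^1(\mathbb R^d))$. If (4) holds, extend $a,b$ by zero and let $a_\varepsilon$ be the spatial mollification of $a$. The commutator lemma [DL, Lemma II.1] gives
$$\partial_ta_\varepsilon+v\cdot\nabla a_\varepsilon\to b\quad\text{in }L^1.$$
The convergence is in $L^2$ if $a$ is bounded and $b\in L^2$.

It follows that $D_t\beta(a)=\beta'(a)b$ for every $C^1$ function $\beta$ with bounded derivative, also for vector-valued $a$. In particular, let such a $\beta(G,z)$ depend only on $(E,\alpha,\operatorname{tr}G)$, isotropically in $E$ if $j=1$. Then (1b) and (1c) give
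$$D_t\beta=\beta_G:e(v)+\beta_z\cdot r.\tag{10}$$

**Lemma 1.** *Let $0\le\sigma\in L^\infty L^2$ satisfy $D_t\sigma=-\sigma\operatorname{div}v$, $\sigma(0)=\rho_0$. There is a finite measure $\mathbb P$ on the absolutely continuous integral curves $X$ of $v$ whose marginal at time $t$ is $\sigma(t)\,dx$. Moreover:*

(i) *If $b\in L^1(Q)$, then $t\mapsto b(t,X_t)$ is integrable for $\mathbb P$-a.e. $X$.*

(ii) *If (4) holds, then $a(t,X_t)=a_0(X_0)+\int_0^tb(t',X_{t'})\,dt'$ for $\mathbb P$-a.e. $X$ and a.e. $t$.*

*Proof.* The zero extension of $\sigma$ solves the continuity equation on $\mathbb R^d$, and $\sigma|v|^2\in L^1(Q)$. The existence of $\mathbb P$ is therefore the superposition principle [AGS, Theorem 8.2.1].

Formula (ii) holds for $a_\varepsilon$ with right-hand side $\partial_ta_\varepsilon+v\cdot\nabla a_\varepsilon$. If $a$ is bounded and $b\in L^2$, it passes to the limit because $\sigma\in L^2$.

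Apply this to $a=\tau_k(\log(1+\sigma))$, for which $|D_ta|\le|\operatorname{div}v|$, and let $k\to\infty$. We get
$$\log(1+\sigma(t,X_t))\le\log(1+\rho_0(X_0))+\int_0^T|\operatorname{div}v|(t',X_{t'})\,dt'.$$
The right side is finite $\mathbb P$-a.e., since $\sigma\operatorname{div}v\in L^1(Q)$. Hence the sets $\mathcal G_k=\{X:\sigma(t,X_t)\le k\text{ for a.e. }t\}$ exhaust almost all curves. Finally,
$$\int_{\mathcal G_k}\int_0^T|b(t,X_t)|\,dt\,d\mathbb P\le\int_{\{\sigma\le k\}}\sigma|b|\le k\|b\|_{L^1(Q)}.$$
This proves (i). It also shows that $L^1$ convergence suffices for the limit in (ii). ∎

### 3.4. Young measures and a parabolic div–curl inequality

We pass to subsequences without relabeling. For a sequence generating a Young measure $\nu_{t,x}$, we write $\langle\cdot\rangle$ for the expectation and put
$$\operatorname{Cov}(a,b)=\langle(a-\langle a\rangle)\cdot(b-\langle b\rangle)\rangle,\qquad \operatorname{Var}a=\operatorname{Cov}(a,a).$$
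We use three standard facts [P, Chapter 6]. Equi-integrable compositions converge weakly to their expectations. Integrals of compositions that are bounded below are lower semicontinuous. A Dirac Young measure is equivalent to convergence in measure.

**Lemma 2.** *Suppose that $\partial_tw^n=\operatorname{div}(\Sigma^n+\Lambda^n)+g^n$ in $Q$, where*

* *$w^n$ converges in $L^1(Q)$ and $\nabla w^n$ is bounded in $L^2_{\rm loc}(Q)$;*
* *$\Sigma^n$ and $g^n$ converge weakly in $L^1(Q)$;*
* *$\Lambda^n$ are measures tending to zero in total variation.*

*If the Young measure of $(\Sigma^n,\nabla w^n)$ has $\operatorname{Var}\Sigma<\infty$ a.e., then $\operatorname{Cov}(\Sigma,\nabla w)\le0$ a.e.*

*Proof.* Subtracting the limit equation, we may assume that all weak limits vanish. The assertion is local. Mollifying the $n$th equation at a sufficiently small scale, we may also assume $\Lambda^n\to0$ in $L^1$. Put $F^n=\Sigma^n-\nabla w^n$.

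On $\mathbb R^{1+d}$, the operator $\mathcal R=\nabla(\partial_t-\Delta)^{-1}\operatorname{div}$ has symbol $-\kappa\otimes\kappa/(i\omega+|\kappa|^2)$. It is a parabolic Calderón–Zygmund operator, so it is bounded on $L^2$ and of weak type $(1,1)$ [St, Chapter I]. By Plancherel,
$$\int\big(|\mathcal RF|^2+F:\mathcal RF\big)=0\qquad(F\in L^2).$$

For $\theta\in C_c^\infty(Q)$,
$$(\partial_t-\Delta)(\theta w^n)=\operatorname{div}(\theta F^n+\theta\Lambda^n-w^n\otimes\nabla\theta)+\tilde g^n,$$
where $\tilde g^n=\theta g^n+w^n\partial_t\theta-(\Sigma^n+\Lambda^n)\nabla\theta\rightharpoonup0$ in $L^1$. The gradient of the heat kernel is locally integrable. Approximating it by smooth kernels shows that its convolution with $\tilde g^n$ tends to zero in $L^1_{\rm loc}$. Hence
$$\theta\nabla w^n-\mathcal R(\theta F^n)\to0\quad\text{in measure on }Q.\tag{11}$$
By local equi-integrability and the weak type bound, (11) extends to $\theta=1_{\mathcal K}$ for compact $\mathcal K\subset Q$.

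Take such a set on which $\langle|F|^2\rangle$ is bounded. Let $\hat F^n$ be the radial truncation of $1_{\mathcal K}F^n$ at height $k_n$, where $k_n\to\infty$ so slowly that $\int|\hat F^n|^2\to\int_{\mathcal K}\langle|F|^2\rangle$. Then $\hat F^n-1_{\mathcal K}F^n\to0$ in $L^1$, and $|\hat F^n|^2$ is equi-integrable.

By (11), $(\hat F^n,\mathcal R\hat F^n)$ generates on $\mathcal K$ the same Young measure as $(F^n,\nabla w^n)$. The products $\hat F^n:\mathcal R\hat F^n$ are equi-integrable and supported in $\mathcal K$. The Plancherel identity therefore gives
$$\int_{\mathcal K}\langle\Sigma:\nabla w\rangle=\int_{\mathcal K}\langle|\nabla w|^2+F:\nabla w\rangle\le0.$$
Since $\mathcal K$ is arbitrary among such sets, the lemma follows. ∎

## 4. Compactness of the strain

In this section $(v^n,G^n,z^n,\chi^n)$ solve (1b)–(1d) with initial values $(G_0^n,z_0,\chi_0)$. We assume that the bounds (5) are uniform, that $G_0^n\to G_0$ in $L^2$, and that $v^n\to v$ in $L^2(Q)$.

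Let $\nu$ be the Young measure of $(G^n,\chi^n,\mu^n,\nabla v^n,r^n,\xi^n,\nabla^2z^n)$. We denote the variable corresponding to $\nabla v^n$ by $L$.

**Lemma 3.** *We have $z^n\to z$ in $L^2H^1$, $K^n\to K$ in $L^1(Q)$ and $\mu^n\to\mu$ in $L^2(Q)$. Moreover,*
$$\operatorname{Cov}(\xi+\psi_z,r)\le\operatorname{Cov}(Z,L)\quad\text{a.e.}\tag{12}$$

*Proof.* By (8) and the Aubin–Lions lemma, $z^n\to z$ in $C([0,T];L^2)$. Then
$$\int_Q|\nabla(z^n-z)|^2=-\int_Q\Delta(z^n-z)\cdot(z^n-z)\to0.$$

We next use [L, Lemma 5.1] in the following form. If $a^n\rightharpoonup a$ in $L^2(Q)$, $\partial_ta^n$ is bounded in $L^1W^{-1,1}$, and $b^n\rightharpoonup b$ in $L^2H^1$, then $a^nb^n\to ab$ in distributions.

Take $a^n=B(G^n)$ with $B\in C_c^1$, and $b^n=\beta(\mu^n)$ with $\beta\in C^1_b$. This shows that $G$ and $\mu$ are independent under $\nu_{t,x}$. Taking $a^n=\chi^n$ gives $\operatorname{Cov}(\chi,\arctan\mu)=0$.

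By independence, the last identity reads $\operatorname{Cov}(m(\mu),\arctan\mu)=0$, where $m(y)=\langle\hat\chi(G,z,y)\rangle$. Both functions of $\mu$ are strictly increasing, so the law of $\mu$ is a Dirac mass. With (8), $\mu^n\to\mu$ in $L^2(Q)$.

Finally, apply Lemma 2 componentwise to $w^n=\nabla z^n$ and $\Sigma^n=(\partial_tz^n)\mathbb I$. Here $\partial_tz^n=r^n+[W^n,z^n]-v^n\cdot\nabla z^n$, and the last term converges in measure. We obtain $\operatorname{Cov}(r+[W(L),z],\Delta z)\le0$, which is (12). ∎

Under $\nu_{t,x}$, the quantities $\chi,S,\psi_z,p$ are thus functions of $G$ alone. The first three are Lipschitz in $G$, uniformly in $(t,x)$.

**Proposition 4.** *Assume in addition that $p^n$ is equi-integrable on $Q$ and that*
$$\operatorname{Var}p\in L^1(Q),\qquad \tfrac{k_v}2\operatorname{Var}L+\operatorname{Cov}(S-p\mathbb I+Z,L)\le0\quad\text{a.e.}\tag{13}$$
*Then $G^n$ and $\chi^n$ converge in measure. The limit satisfies assertion 1 of the Theorem and conserves $\int_\Omega\rho$, and $\mathsf T^n\rightharpoonup\mathsf T$ in $L^1(Q)$. If the sequence satisfies (7), with $\mathcal E_0^n\to\mathcal E_0$ and $f^n\to f$ in $L^1L^2$, then so does the limit.*

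*Proof.* **Step 1: a pointwise inequality.** Put $\bar r=\langle r\rangle$. The measure $\nu_{t,x}$ is supported on the closed set $\{\xi\in\partial\zeta(\alpha,\chi;r)\}$.

If $j=1$, apply (A5) with $r_2=\bar r$ and $\chi_2=\langle\chi\rangle$. This gives
$$\operatorname{Cov}(\xi,r)\ge c\operatorname{Var}r-C(1+|\bar r|^2)\operatorname{Var}G.$$
By (12) and Young's inequality, $\operatorname{Cov}(Z,L)\ge-C(1+|\bar r|^2)\operatorname{Var}G$. For $j=0$ this last bound is trivial. In both cases (13) yields
$$\tfrac{k_v}4\operatorname{Var}L-\operatorname{Cov}(p,\operatorname{tr}L)\le C(1+|\bar r|^2)\operatorname{Var}G.\tag{14}$$

**Step 2: the kinetic equation.** Put $A(G,L)=\operatorname{sym}L+[W(L),G]$. For $b\in C_c^1(\mathbb S)$, the chain rule gives
$$\partial_t(\rho^nb(G^n))+\operatorname{div}(\rho^nb(G^n)v^n)=\rho^nb'(G^n):A(G^n,\nabla v^n).$$
The right side is bounded in $L^2(Q)$. In the limit,
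$$D_t\langle\rho b\rangle=\langle\rho\,b':A\rangle-\langle\rho b\rangle\operatorname{div}v,\qquad \langle\rho b\rangle(0)=\rho_0b(G_0).\tag{15}$$

For $b=\vartheta(|G|^2/k^2)$ we have $|b':A|\le C|L|/k$, because $G:[W,G]=0$. Also $\langle\rho|L|\rangle\in L^1(Q)$ by (A3). Letting $k\to\infty$ shows that $\sigma:=\langle\rho\rangle$ satisfies the hypotheses of Lemma 1. Note that $\sigma>0$ a.e. in $Q$.

**Step 3: restriction to a path.** Fix a $\mathbb P$-typical curve $X$, and evaluate everything at $(t,X_t)$. In Steps 3–5, constants may depend on $X$. Write $\bar L=\nabla v$ and $\tilde L=L-\bar L$.

By Lemma 1, the functions $\mu^2$, $|\bar r|^2$, $\langle|L|^2\rangle$, $\langle\rho^2\rangle$ and $\operatorname{Var}p$ are integrable in $t$. The function $z$ is absolutely continuous. The function $\sigma$ solves $\dot\sigma=-\sigma\operatorname{tr}\bar L$, so it is bounded above and away from zero.

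Let $G_*$ solve the linear equation
$$\dot G_*=A(G_*,\bar L),\qquad G_*(0)=G_0(X_0),$$
and put $Y=G-G_*$. We will show that $Y=0$ almost surely.

Define $\langle b\rangle_\rho=\langle\rho b\rangle/\sigma$ and $\mathcal Db=\partial_tb+b_G:A(G,L)$. Apply Lemma 1 to (15) for a countable dense family of functions $b$. For a.e. $t$ we obtain
$$\langle b\rangle_\rho(t)=b(0,G_*(0))+\int_0^t\langle\mathcal Db\rangle_\rho\,dt'.\tag{16}$$
By the product rule and $C^1$ approximation by sums of products, (16) extends to all $C^1$ functions of $(G_*(t),z(t),G)$ with bounded support in $G$.

We have
$$A(G,L)-A(G_*,\bar L)=\operatorname{sym}\tilde L+[W(\tilde L),G_*]+[W(L),Y].$$
The last term is orthogonal to $Y$. Hence
$$\big|\mathcal D|Y|^2\big|\le C|Y||\tilde L|,\qquad |\mathcal D\vartheta(|Y|^2/k^2)|\le C|\tilde L|/k .$$
The function $\langle|\tilde L|\rangle_\rho$ is integrable in time. Using these cutoffs, (16) therefore extends to bounded $C^1$ functions $b$ of $(G_*,z,G)$ with $\langle|\mathcal Db|\rangle_\rho\in L^1(0,T)$.

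**Step 4: a second moment of the pressure.** Let $p_*,q_*$ be the values of $p,q$ at $G=G_*$. For one sufficiently large $k$, (16) gives $\langle\vartheta(|Y|^2/k^2)\rangle_\rho\ge\frac12$ for a.e. $t$. On the set $\{|Y|\le2k\}$, $\rho$ is bounded, so this set has $\nu$-measure at least $c>0$.

On the same set, $|p-p_*|\le C(1+|\mu|)$ by (9). Hence $|\langle p\rangle-p_*|^2\le C(1+\mu^2+\operatorname{Var}p)$, and
$$\langle|p-p_*|^2\rangle\in L^1(0,T).\tag{17}$$

**Step 5: the Lyapunov function.** Define
$$F=\vartheta(|Y|^2)\,|Y|^2+\big(1-\vartheta(|Y|^2)\big)\big(1+U(G,z)+H(\rho)\big).$$
Since $G_*$ and $z$ are bounded, $|Y|^2\le CF$. Put
$$\mathcal LF:=\rho\,\mathcal D(F/\rho)=\mathcal DF+F\operatorname{tr}L.$$

We have $U_G:[W(L),G]=U_G:[W(L),\Pi]$, by isotropy if $j=1$ and trivially if $j=0$. Thus $|\mathcal DU|\le C(1+|Y|)(|L|+|\dot z|)$. There are two regions.

* If $|Y|\ge2$, then $\mathcal LF=\mathcal DU+(1-q)\operatorname{tr}L$. Also $|q|\le CF$ by (A3).
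* If $|Y|\le2$, then $|\mathcal LF|\le C|Y||\tilde L|+C(|\bar L|+|\dot z|)|Y|^2$. Also $|q-q_*|\le C|Y|$.

Since $q_*$ is bounded, in both regions
$$|\mathcal LF+(q-q_*)\operatorname{tr}\tilde L|\le C|Y||\tilde L|+C(|\bar L|+|\dot z|)F.$$
By (9), $|(p-p_*)-(q-q_*)|\le C|\mu||Y|$. Young's inequality now gives
$$|\mathcal LF+(p-p_*)\operatorname{tr}\tilde L|\le\tfrac{k_v}4|\tilde L|^2+mF,\qquad m=C(1+\mu^2+|\bar L|+|\dot z|)\in L^1(0,T).\tag{18}$$

Put $N=\frac{k_v}4|\tilde L|^2-(p-p_*)\operatorname{tr}\tilde L$. By (17), $\langle|N|\rangle\in L^1(0,T)$.

The function $b=\tau_k(F/\rho)$ is admissible in (16), by (17), (18) and $y\tau_k'(y)\le\tau_k(y)$. So $y_k=\langle\tau_k(F/\rho)\rangle_\rho$ satisfies $y_k(0)=0$ and
$$\dot y_k\le my_k+\sigma^{-1}\langle\tau_k'(F/\rho)N\rangle.$$
Integrate this inequality and let $k\to\infty$. Monotone and dominated convergence give
$$\frac{\langle F\rangle}{\sigma}(t)\le\int_0^t\exp\Big(\int_{t'}^tm\Big)\frac{\langle N\rangle}{\sigma}(t')\,dt'.$$
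In particular, $\langle F\rangle$ is bounded.

Since $\langle\tilde L\rangle=0$, the quantity $\langle N\rangle$ is exactly the left side of (14). Also $\operatorname{Var}G\le\langle|Y|^2\rangle\le C\langle F\rangle$. Therefore
$$\langle F\rangle(t)\le C\int_0^t(1+|\bar r|^2)\langle F\rangle\,dt',$$
and Gronwall's lemma gives $\langle F\rangle=0$.

Integrating over the curves, $\sigma\operatorname{Var}G=0$ a.e. in $Q$. Since $\sigma>0$, $G^n$ converges in measure. So does $\chi^n=\hat\chi(G^n,z^n,\mu^n)$.

**Step 6: the limit equations.** Now $\sigma=\rho$, so $\int_\Omega\rho$ is conserved. By Vitali's theorem $p^n\to p$ in $L^1(Q)$. With Lemma 3 this gives $\mathsf T^n\rightharpoonup\mathsf T$.

To obtain (1b), take for $\rho b$ in (15) the entries of $G\,\vartheta(|G|^2/k^2)$ and let $k\to\infty$. Dominated convergence applies because $|G||\nabla v|\in L^1(Q)$.

For (1d), put $\beta=\hat\chi(G,z,0)$. Since $|\chi^n-\beta^n|\le C|\mu^n|$, the difference $\chi^n-\beta^n$ converges strongly in $L^2(Q)$. By (10),
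$$D_t(\chi^n-\beta^n)=\operatorname{div}(\mathbb M^n\nabla\mu^n)-\beta_G^n:e(v^n)-\beta_z^n\cdot r^n.$$
Every term of the weak formulation passes to the limit. Adding (10) for the limit functions gives (1d).

The limits $\bar r$ and $\bar\xi=\langle\xi\rangle$ equal $D_tz-[W,z]$ and $\Delta z-\psi_z$. Since $S,p,\psi_z$ now have zero variance, (12) and (13) give $\operatorname{Cov}(\xi,r)\le0$. For any $\xi'\in\partial\zeta(\alpha,\chi;r')$, monotonicity gives
$$0\le\langle(\xi-\xi')\cdot(r-r')\rangle=\operatorname{Cov}(\xi,r)+(\bar\xi-\xi')\cdot(\bar r-r').$$
By maximal monotonicity $\bar\xi\in\partial\zeta(\alpha,\chi;\bar r)$, which is (1c). Taking $(r',\xi')=(\bar r,\bar\xi)$ then shows that $\langle\xi\cdot r\rangle=\bar\xi\cdot\bar r$.

Since $\xi^n\cdot r^n\ge-C$, this dissipation term is lower semicontinuous. The other terms on the left of (7), integrated against a nonnegative function of $t$, are lower semicontinuous by Fatou's lemma and convexity in the gradients. The right side converges. This proves (7) for the limit. ∎

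## 5. A regularized problem

For $\delta\in(0,1)$ choose $f^\delta\in L^2(Q)$ and $G_0^\delta\in C^\infty(\overline\Omega)$ such that, as $\delta\to0$,
$$f^\delta\to f\ \text{ in }L^1L^2,\qquad G_0^\delta\to G_0\ \text{ in }L^2,\qquad \int_\Omega H(\rho_0^\delta)\to\int_\Omega H(\rho_0).$$
For $G_0^\delta$, mollify $G_01_{\{|G_0|\le k\}}$ with $k$ large.

On $L^2(0,T;C(\overline\Omega))$ define $\Phi(a)=\frac\delta2\int_0^T\|a(t)\|_\infty^2\,dt$. For $n\in\mathbb N$, add to the left side of (6) the terms
$$\frac1n\int_0^T(v,w)_{H^4}+\delta\int_Q|\nabla v|^4\nabla v:\nabla w+\lambda(\operatorname{div}w),\qquad\lambda\in\partial\Phi(\operatorname{div}v).\tag{19}$$

**Lemma 5.** *The problem consisting of (1b)–(1d) and the modified equation (6), with data $f^\delta,G_0^\delta$, has a solution satisfying (7). The bounds (5) and*
$$\frac1n\|v\|_{L^2H^4}^2+\delta\|\nabla v\|_{L^6(Q)}^6+\delta\|\operatorname{div}v\|_{L^2L^\infty}^2\le C,\qquad\|\lambda\|\le C\sqrt\delta\tag{20}$$
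*hold uniformly in $n$ and $\delta$.*

*Proof.* Let $\mathcal U=\{u\in W^{3,4}(\Omega)^d:u\cdot\mathbf n=0\}$. Then $V$ embeds compactly in $\mathcal U$. Fields in $\mathcal U$ have $C^2$ extensions. Their flows preserve $\Omega$, because $u\cdot\nabla1_\Omega=0$ in distributions. Put
$$\mathcal Z=\{z\in H^1(0,T;L^2)\cap L^2H^1:\Delta z\in L^2(Q)\}\subset C([0,T];H^1).$$

**An identity.** For $z\in\mathcal Z$, $u\in L^2\mathcal U$ and $r=\partial_tz+u\cdot\nabla z-[W(\nabla u),z]$, we claim that
$$-\int_\Omega\Delta z\cdot r=\frac12\frac d{dt}\|\nabla z\|_2^2-\int_\Omega(K+Z):\nabla u.\tag{21}$$
Only the identity $\int\Delta z\cdot(u\cdot\nabla z)=\int K:\nabla u$ needs proof. Fix $t$, and let $z_y$ be $z$ composed with the time-$y$ flow of $u(t)$. By convexity,
$$\tfrac12\|\nabla z_y\|_2^2-\tfrac12\|\nabla z\|_2^2\ge-\int\Delta z\cdot(z_y-z),$$
with equality at $y=0$. Both sides are differentiable at $y=0$, the left one by a change of variables. Their derivatives, $-\int K:\nabla u$ and $-\int\Delta z\cdot(u\cdot\nabla z)$, must agree.

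Since $\int Z:\nabla u=\sum_i\int\partial_iz\cdot[\partial_iW,z]$, (21) implies
$$\int_\Omega(z-\Delta z)\cdot r\ge\frac12\frac d{dt}\|z\|_{H^1}^2-m\|z\|_{H^1}^2,\qquad m=C\|u\|_{\mathcal U}.\tag{22}$$

**A solution map.** Let $\mathcal X=(L^2\mathcal U\cap L^4H^1)\times L^2(Q)\times L^2(Q)$. Given $(u,\tilde z,\tilde\chi)\in\mathcal X$, we solve four problems in turn, each with its initial value. All bounds below are uniform on bounded subsets of $\mathcal X$.

(a) Solve (1b) with velocity $u$ by characteristics. Then $G\in L^\infty W^{1,\infty}$ and $\partial_tG\in L^2L^\infty$. The map $u\mapsto G\in C(\overline Q)$ is continuous.

(b) Find $z\in\mathcal Z$ such that, with $r$ as in (21),
$$\partial\zeta(\tilde\alpha,\tilde\chi;r)+z-\Delta z\ni\tilde z-\psi_z(G,\tilde z,\tilde\chi).$$
The function $z$ is determined by $r$ and $z_0$. By (22), the operator $r\mapsto z-\Delta z$, defined when $z\in\mathcal Z$, is monotone in $L^2(Q)$ with weight $\exp(-2\int_0^tm)$.

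It is maximal, because the linear parabolic equation $r+z-\Delta z=F$ has a solution in $\mathcal Z$ for every $F\in L^2(Q)$. To see this, use Neumann eigenfunctions and test with $z-\Delta z$.

The operator $\partial\zeta$ is maximal monotone, everywhere defined and coercive. The sum of the two operators is therefore surjective [B, Chapter 2]. Inequality (22) gives uniqueness and a bound in $\mathcal Z$.

To check continuous dependence, take converging data. A subsequence of the solutions $z_k$ converges weakly in $\mathcal Z$ and strongly in $C([0,T];L^2)\cap L^4H^1$. By (21) and lower semicontinuity of $\|\nabla z(T)\|_2$, the selected subgradients satisfy $\limsup\int_Q\xi_k\cdot r_k\le\int_Q\xi\cdot r$. We can thus pass to the limit in
$$\int_Q\zeta(\tilde\alpha_k,\tilde\chi_k;r')\ge\int_Q\big(\zeta(\tilde\alpha_k,\tilde\chi_k;r_k)+\xi_k\cdot(r'-r_k)\big),\qquad r'\in L^2(Q).$$
Uniqueness identifies the limit.

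(c) Solve the linear uniformly parabolic equation
$$\partial_t\chi+u\cdot\nabla\chi=\operatorname{div}\big(\mathbb M(\tilde\alpha,\tilde\chi)(\psi_{\chi\chi}\nabla\chi+\psi_{\chi G}\nabla G+\psi_{\chi z}\nabla z)\big)$$
with boundary flux $h$. The second derivatives are evaluated at $(G,z,\tilde\chi)$; they are bounded and continuous functions by (A1). There is a unique solution in $L^2H^1\cap H^1(0,T;(H^1)^*)$. By compactness and uniqueness, it depends continuously in $L^2(Q)$ on the data.

(d) Solve the modified equation (6) for $v$, with $\mathcal N(u)$ in place of $\mathcal N(v)$ and with $\mathsf T$ computed from $(G,z,\chi)$. This is an inclusion $\partial_tv+\partial\Psi(v)\ni l$ with $l\in L^2(0,T;\mathcal U^*)$. The functional $\Psi$ is convex, continuous and coercive on $L^2V\cap L^6W^{1,6}$.

Standard monotone theory [B] gives a unique solution, bounded in that space and with $\partial_tv$ bounded in $L^{6/5}V^*$. By Aubin–Lions, these solutions are precompact in $L^2\mathcal U\cap L^4H^1$. For converging data, $l_k\rightharpoonup l$, and
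$$\tfrac1n\|v_k-v\|^2_{L^2V}\le(l_k-l)(v_k-v)\to0$$
by this precompactness.

Thus $\mathcal M(u,\tilde z,\tilde\chi)=(v,z,\chi)$ is a continuous, compact map on $\mathcal X$.

**The fixed point.** For $y=(u,\tilde z,\tilde\chi)$ put
$$N_y(t)=\int_0^t\big(\|u\|_{\mathcal U}^2+\|u\|_{H^1}^4+\|\tilde z\|_2^2+\|\tilde\chi\|_2^2\big).$$
The map $y\mapsto\vartheta(N_y/k)y$ is continuous with bounded range. By Schauder's theorem there is $y$ with $y=\mathcal M(\vartheta(N_y/k)y)$. It solves the regularized system as long as $N_y\le k$.

On that time interval, the chain rule and $\int_\Omega v\cdot\nabla\psi=-\int_\Omega\psi\operatorname{div}v$ give
$$\frac d{dt}\int_\Omega(\psi+H)=\int_\Omega\big((S-p\mathbb I):\nabla v+\psi_z\cdot r-\mathbb M\nabla\mu\cdot\nabla\mu\big)+\int_\Gamma h\mu.$$
The chain rule is valid because $\nabla\psi$ is Lipschitz and $(G,z,\chi)\in L^2H^1\cap H^1(0,T;(H^1)^*)$. For $j=1$, the commutators cancel by isotropy.

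Add (21) and the momentum equation tested with $v$. This gives (7) as an equality, with the three nonnegative terms in (20), taken over $(0,t)$, added on the left. Section 3.1 now gives (5) and (20) on this interval; note that $\|\lambda\|=\delta\|\operatorname{div}v\|_{L^2L^\infty}$.

In particular, $N_y\le C(n,\delta)$ on this interval, independently of $k$. For $k>C(n,\delta)$, continuity of $N_y$ shows that the interval is all of $[0,T]$. ∎

## 6. The limit $n\to\infty$

Fix $\delta$. In this section constants may depend on $\delta$.

By (20), $\rho^n$ is bounded above and away from zero. Also
$$\frac d{dt}\int_\Omega|G^n|^6\le\|\operatorname{div}v^n\|_\infty\int_\Omega|G^n|^6+6\int_\Omega|G^n|^5|\nabla v^n|,$$
so $G^n$ is bounded in $L^\infty L^6$. By (8) and (9), $p^n$ is bounded in $L^{5/3}(Q)$ and $\mathsf T^n$ is bounded in $L^{3/2}_{\rm loc}(Q)$.

By Aubin–Lions, $v^n\to v$ in $L^6(0,T;C(\overline\Omega))$. We may assume $\lambda^n\rightharpoonup^*\lambda$. Lemma 3 applies, and (9) gives
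$$\operatorname{Var}p\le C\big(1+\langle|G|^4\rangle+|z|^4+\mu^2\langle|G|^2\rangle\big)\in L^1(Q).$$

We now prove the inequality in (13). Put
$$\mathcal S(L)=\tfrac{k_v}2(L+(\operatorname{tr}L)\mathbb I)+\delta|L|^4L,\qquad \Sigma^n=\mathcal S(\nabla v^n)+\mathsf T^n\rightharpoonup\bar\Sigma\ \text{ in }L^{6/5}_{\rm loc}.$$
Since $\operatorname{div}(\nabla v)^\top=\nabla\operatorname{div}v$, we may use $\Sigma^n$ as the stress against compactly supported test functions. Fix $\theta\in C_c^\infty(Q)$ with $0\le\theta\le1$.

Test the $n$th equation with $\theta v^n$. Interpolation between $H^1$ and $H^4$ gives
$$\frac1n\int_0^T(v^n,\theta v^n)_{H^4}\ge-\frac Cn\|v^n\|_{L^2H^4}\|v^n\|_{L^2H^3}\ge-Cn^{-1/6}.$$
Writing $a^n=\operatorname{div}v^n$ and $a=\operatorname{div}v$, we obtain
$$\limsup_n\Big(\int_Q\theta\,\Sigma^n:\nabla v^n+\lambda^n(\theta a^n)\Big)\le\mathcal I,$$
where
$$\mathcal I=\int_Q\Big(\tfrac12|v|^2(\partial_t\theta+v\cdot\nabla\theta)+\theta f^\delta\cdot v-\bar\Sigma:(v\otimes\nabla\theta)\Big)-\lambda(v\cdot\nabla\theta).$$

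Next test the limit equation with $(\theta v_\varepsilon)_\varepsilon$, using an even, nonnegative spatial mollifier. Since $v\in L^6W^{1,6}$, letting $\varepsilon\to0$ gives
$$\int_Q\theta\,\bar\Sigma:\nabla v+\lim_{\varepsilon\to0}\lambda((\theta a_\varepsilon)_\varepsilon)=\mathcal I.$$

To compare the two $\lambda$ terms, observe that
$$|(1-\theta_\varepsilon)a^n+(\theta a^n_\varepsilon)_\varepsilon|\le\|a^n(t)\|_\infty.$$
The subgradient inequality for $\Phi$ therefore gives
$$\lambda^n((\theta a^n_\varepsilon)_\varepsilon)\le\lambda^n(\theta_\varepsilon a^n)\le\lambda^n(\theta a^n)+C\varepsilon.$$
For fixed $\varepsilon$, $(\theta a^n_\varepsilon)_\varepsilon$ converges strongly in $L^2(0,T;C(\overline\Omega))$. Hence $\lim_\varepsilon\lambda((\theta a_\varepsilon)_\varepsilon)\le\liminf_n\lambda^n(\theta a^n)$, and so
$$\limsup_n\int_Q\theta\,\Sigma^n:\nabla v^n\le\int_Q\theta\,\bar\Sigma:\nabla v.$$

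The products $\mathsf T^n:\nabla v^n$ are locally equi-integrable, and $\mathcal S(L):L\ge0$. Thus $\operatorname{Cov}(\mathcal S(L)+\mathsf T,L)\le0$ a.e. By monotonicity, $\operatorname{Cov}(\mathcal S(L),L)\ge\frac{k_v}2\operatorname{Var}L$. Since $\operatorname{Var}K=0$, this proves (13).

Proposition 4 now yields functions $(v^\delta,G^\delta,z^\delta,\chi^\delta)$ satisfying assertions 1 and 3 of the Theorem for the data $f^\delta,G_0^\delta$. Their bounds (5) are independent of $\delta$. They satisfy (6) with the additional terms $\int_Q\Xi^\delta:\nabla w+\lambda^\delta(\operatorname{div}w)$, where $\Xi^\delta$ is the weak limit of $\delta|\nabla v^n|^4\nabla v^n$. By (20),
$$\|\Xi^\delta\|_{L^{6/5}(Q)}\le C\delta^{1/6},\qquad|\lambda^\delta(a)|\le C\sqrt\delta\,\|a\|_{C(\overline Q)},\tag{23}$$
with $C$ independent of $\delta$. We do not need to identify these terms.

## 7. The limit $\delta\to0$

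Take $\delta_n\to0$, and index the solutions just constructed by $n$. Their derivatives $\partial_tv^n$ are bounded in $L^1H^{-4}$, so $v^n\to v$ in $L^2(Q)$ by Aubin–Lions. Hence Lemma 3 applies, and $\mathcal N(v^n)\rightharpoonup\mathcal N(v)$ in $L^1(Q)$. It remains to verify the hypotheses of Proposition 4.

### 7.1. Equi-integrability of the pressure

We omit the index $n$. Let $s'\ge6$ be the exponent conjugate to $s$ in (8). We claim that, whenever $|b|\le1$ and $D_tb\in L^2(Q)$,
$$\Big|\int_Qpb\Big|\le C\big(\|b\|_{L^\infty L^{s'}}+\|D_tb\|_{L^2L^{3/2}}+\sqrt\delta\big).\tag{24}$$

Fix $\eta_0\in C_c^\infty(\Omega)$ with integral 1. By [GHH] there is a Bogovskii operator $\mathcal B$ with $\operatorname{div}\mathcal Bb=b-\eta_0\int_\Omega b$. It is bounded $L^{s'}\to W_0^{1,s'}$, $H_0^3\to H_0^4$ and $(H^1)^*\to L^2$.

Let $J_\varepsilon$ be the usual inward smoothing on a Lipschitz domain: apply a partition of unity, and convolve each piece with a mollifier supported in an interior cone. It maps $(H^1)^*$ into $C_c^\infty(\Omega)$ and converges strongly to the identity in $L^2$. It is uniformly bounded on every $L^m$, $1\le m\le\infty$. It is also uniformly bounded on $(H^1)^*$, because its adjoint is uniformly bounded on $H^1$.

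Test the momentum equation with $w=\mathcal BJ_\varepsilon b$, using a time cutoff that tends to $1_{[0,T)}$. We have $\|w\|_{L^\infty W^{1,s'}}\le C\|b\|_{L^\infty L^{s'}}$ and $|\operatorname{div}w|\le C$. By (4),
$$\|\partial_tw\|_2\le C\big(\|bv\|_2+\|b\operatorname{div}v\|_{3/2}+\|D_tb\|_{3/2}\big)\le C\big(\|b\|_6\|v\|_{H^1}+\|D_tb\|_{3/2}\big).$$
The stresses $e(v),S,K,Z,\Xi$ are bounded in $L^s(Q)$. The functions $p,f,\mathcal N(v)$ are bounded in $L^1(Q)$, and $v$ is bounded in $L^\infty L^2$. With (23), all terms other than $\int_QpJ_\varepsilon b$ are therefore bounded by the right side of (24). Letting $\varepsilon\to0$ proves the claim.

Now put $\Theta=1+P(\rho)+U$. This is bounded in $L^\infty L^1$, and $|q|\le\Theta$. For $k\ge1$ choose
$$b=\big(1-\vartheta(\Theta/k)\big)\,\frac q\Theta .$$
By (A3) and $|\nabla U|^2\le CU$, the derivatives of $P$ and $U$ in $(G,z)$ are bounded by $C\Theta$. So (10) gives
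$$|D_tb|\le C\,1_{\{\Theta\ge k\}}(|\nabla v|+|r|).$$
Since $|\{\Theta(t)\ge k\}|\le C/k$, the right side of (24) is at most $C(k^{-1/s'}+\sqrt\delta)$. By (8) and (9), $R$ is bounded in $L^{5/3}(Q)$, so $|\int_QRb|\le Ck^{-1/s'}$. As $qb\ge0$, the Cauchy–Schwarz inequality yields
$$\Big(\int_{\{\Theta\ge4k\}}|q|\Big)^2\le C\int_{\{\Theta\ge4k\}}\frac{q^2}{\Theta}\le C\int_Qqb\le C(k^{-1/s'}+\sqrt\delta).$$
Off this set, $|q|\le4k$. Since $\delta_n\to0$, the sequence $q^n$ is equi-integrable. So is $p^n=q^n-R^n$.

### 7.2. The variance of the pressure

Let $B(t,x,G)=\sum_i\theta_i(t,x)B_i(G)$ be a finite sum with $\theta_i\in C_c^\infty(Q)$ and $B_i\in C_c^1(\mathbb S)$. Put
$$b^n=B(t,x,G^n)-\langle B\rangle,\qquad u^n=\nabla\Delta^{-1}b^n,$$
where $\Delta^{-1}$ is the Newtonian potential on $\mathbb R^d$.

The functions $b^n$ have a fixed compact support and tend to zero weakly* in $L^\infty$. By the chain rule, $\partial_tb^n$ is bounded in $L^2H^{-1}$. Hence $u^n$ is bounded in $L^\infty W^{1,m}$ for every finite $m$, and $\partial_tu^n$ is bounded in $L^2(Q)$. It follows that $u^n\to0$ uniformly on $Q$, while $\nabla u^n$ and $\partial_tu^n$ tend to zero weakly.

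Choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on the spatial supports of the $\theta_i$. Test the momentum equation with $\eta u^n$. This is justified by spatial mollification, since its divergence $b^n+u^n\cdot\nabla\eta$ is bounded. The following terms tend to zero:

* the inertial and force terms, because $v^n$ converges strongly and $u^n\to0$ uniformly;
* the term with $K^n$, because $K^n$ converges strongly in $L^m(Q)$ for $1<m<s$;
* the term with $Z^n$, because $Z^n$ is skew and $\nabla u^n$ is symmetric;
* all terms containing $\nabla\eta$, and the remainders in (23).

What remains is
$$\int_Qp^nb^n=\int_Q\eta\,(k_ve(v^n)+S^n):\nabla u^n+o(1)\le C_0\|b^n\|_{L^2(Q)}+o(1),$$
with $C_0$ independent of $B$. By Section 7.1 we may pass to the limit:
$$\int_Q\big\langle(p-\langle p\rangle)B\big\rangle\le C_0\Big(\int_Q\langle B^2\rangle\Big)^{1/2}.$$

Consider the finite measure $\nu_{t,x}(dG)\,dx\,dt$ on $Q\times\mathbb S$. The function $p-\langle p\rangle$ is integrable for this measure, and the functions $B$ are uniformly dense in $C_c(Q\times\mathbb S)$. By the Riesz representation theorem, $p-\langle p\rangle$ is square integrable. Thus $\int_Q\operatorname{Var}p\le C_0^2$.

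### 7.3. End of the proof of the Theorem

Apply Lemma 2 with $w^n=v^n$ and
$$\Sigma^n=\tfrac{k_v}2\big(\nabla v^n+(\operatorname{div}v^n)\mathbb I\big)+\mathsf T^n,\qquad\Lambda^n=\Xi^n+\lambda^n\mathbb I,\qquad g^n=f^n-\mathcal N(v^n).$$
By Section 7.1, $\Sigma^n$ is equi-integrable. By Section 7.2 and the bound $\operatorname{Var}Z\le C|z|^2\operatorname{Var}(\Delta z)$, its variance is finite a.e. By (23), $\Lambda^n\to0$ in total variation.

Lemma 2 gives $\operatorname{Cov}(\Sigma,L)\le0$, which implies the inequality in (13). Proposition 4 then gives assertions 1 and 3 of the Theorem, together with $\mathsf T^n\rightharpoonup\mathsf T$ in $L^1(Q)$. The remainders in (23) vanish, so the momentum equation converges to (6). The bounds (5) and the property $v\in L^2(0,T;\overline V)$ are preserved in both limits. ∎
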